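# Stability range and rotating structures of wide solitons in the two-dimensional quintic Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study wide (flat-top) solitons of the two-dimensional complex cubic-quintic Ginzburg–Landau equation with weak gain and loss. Their shape instabilities are governed by one combination of the coefficients, $\Lambda=(c_1/b_1)(b_3/c_3-b_5/c_5)$. We prove that, for every vorticity $m$, they are unstable outside the range $1/6\le\Lambda\le1/2$. Both bounds are sharp: along an explicit line of parameters, the soliton with $m=0$ is nonlinearly asymptotically stable throughout $1/6<\Lambda<1/2$. We also prove that rigidly rotating solitons with noncircular intensity exist. For every $m\ge0$ and $k\ge\max(2,2m)$, a branch with exactly $k$-fold symmetry bifurcates near $\Lambda=\frac12+\frac1{3(k-1)}$, and we find its angular velocity.

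## I. Introduction

The complex cubic-quintic Ginzburg–Landau equation (CCQGLE) is a basic model of localized structures in lasers and other systems far from equilibrium [1,2]. Its solitons require a balance between gain and loss as well as between diffraction and nonlinearity, so they are stable only in limited ranges of the coefficients.

In two dimensions these ranges are known mainly from simulations and variational approximations [3–6]. Bérard, Vandamme and Mancas [3] tabulated them by varying one coefficient at a time. They also observed noncircular rotating structures: elongated solitons, spinning "bean-shaped" solitons and transient propellers. Related rings and clusters appear in [5,7].

Fewer results are rigorous. The selection of a soliton by weak dissipation [8] and its stability were analyzed in one dimension by Kapitula and Sandstede [9]. Standing waves in higher dimensions were constructed for a power nonlinearity in [10]. The theory of rotating waves in [11] takes their existence as a hypothesis. In the conservative limit, wide ground states are described in [12] and wide vortices in [13]. They resemble liquid drops [14], and their edge is a stable kink [15].

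Here we determine analytically how dissipation acts on the oscillations of such a drop. Theorem 1 gives the stability range, and Theorem 2 constructs the rotating solitons. To our knowledge, neither a sharp stability range nor the existence of such noncircular rotating solitons has been proved before for the planar CCQGLE. The main new tool is an inequality for all the modes of a straight edge (Lemma 5).

## II. Perturbation scheme of the CCQGLE

In the notation of [3], the equation is
$$\partial_tA=\epsilon A+(b_1+ic_1)\Delta A-(b_3-ic_3)|A|^2A-(b_5-ic_5)|A|^4A. \tag{1}$$
As there, we take $b_1,c_1,c_3>0>c_5$. A soliton has finite energy $Q=\int_{\mathbb R^2}|A|^2$.

### A. Parameters

Rescaling time, space and amplitude, which leaves $\Lambda$ unchanged, we set $c_1=1$, $c_3=4$, $c_5=-3$. We write the other four coefficients as
$$b_1=\eta,\quad \epsilon=-\eta\delta,\quad b_3=-\eta(2+4\tau+4\nu),\quad b_5=\eta(1+4\tau+3\nu).$$
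Then $\Lambda=(2\tau-1)/6$. With $A=e^{i\omega t}\psi$, equation (1) becomes
$$\psi_t=N(\psi):=i\big(\Delta+f(|\psi|^2)-\omega\big)\psi+\eta\big(\Delta+g(|\psi|^2)\big)\psi, \tag{2}$$
where
$$f(n)=4n-3n^2,\qquad g(n)=-\delta+(2+4\tau+4\nu)n-(1+4\tau+3\nu)n^2.$$

Wide solitons have $\mu=1-\omega$ small and positive. We shall find $\delta\approx1+\nu$, so we assume $\nu>-1$, which means linear loss. We always choose $\omega$ close to $1$ first, and then $\eta$ small. Unless $\eta$ is mentioned, asymptotic notation refers to $\omega\to1$. The letters $c,c',c'',C$ denote positive constants.

### B. Conservative profiles

For radial functions put $\langle u,v\rangle=\int_0^\infty uv\,r\,dr$, with norm $\|\cdot\|$. Fix a vorticity $m\ge0$. For a profile $q(r)$ write
$$n=q^2,\quad p=1-n,\quad V=8n-12n^2,\quad M=\|q\|^2,\quad T=\|q'\|^2+m^2\|q/r\|^2,$$
$$L_-^l=-\partial_r^2-\frac1r\partial_r+\frac{m^2+l^2}{r^2}+\omega-f(n),\qquad L_+^l=L_-^l-V.$$

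Following [16], minimize $T$ over nonzero $q$ with $\int(2n^2-n^3-\omega n)r\,dr\ge0$. Dilation allows the normalization $M=1$, and compactness of the radial embeddings into $L^4$ and $L^6$ gives a minimizer. After a dilation it is a positive, exponentially decaying solution of $L_-^0q=0$. Its second variation gives
$$L_+^0\ge0\quad\text{on the orthogonal complement of }(f-\omega)q. \tag{3}$$
The maximum principle gives $n\le n_+$, where $n_+=1+O(\mu)$ is the larger root of $f=\omega$. Let $R$ be the last radius at which $n=1/2$.

**Lemma 1.** *The function $q$ decreases on $r>R$, and $q(R+x)$ converges locally to the kink $(1+e^{2x})^{-1/2}$. Moreover,*
$$|q-\sqrt{n_+}\,1_{r<R}|+|q'|+|q''|\le Ce^{-c|r-R|}+Cm^2(1+r)^{-2}1_{r<R}, \tag{4}$$
$$\mu\sim\frac1{2R},\qquad M\sim\frac{R^2}2,\qquad T\sim\frac R4. \tag{5}$$

*Proof.* The function $P=r^2(q'^2-np^2+\mu n)-m^2n$ vanishes at $0$ and $\infty$, and
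$$P'=2r(\mu n-np^2),\qquad (P/r^2)'=-2q'^2/r+2m^2n/r^3.$$
Hence $-m^2n_+\le P\le\mu n_+r^2$. Elliptic estimates bound $q'$ uniformly.

Suppose that $P(r_1)\le0$ and $n(r_1)\le1/4$. While $n\le1/2$ we have $P'\le-rn/4$. Since $P(\infty)=0$, the function $n$ must reach $1/2$ at a first radius $r_2>r_1$. We have $n\ge1/4$ on an interval of fixed length before $r_2$, so the lower bound on $P$ forces
$$r_2\le C. \tag{6}$$

Along subsequences, $q$ converges locally to a solution $U$ with $\mu=0$ and $0\le U\le1$. If $m=0$, then $P\ge0$ gives $p(0)^2\le\mu$, so $U=1$. If $m\ge1$, then (6) with $r_1=0$ gives $U\ne0$. Also $\int U^2(1-U^2)^2r\,dr<\infty$, so $U$ tends to $0$ or $1$. In the first case it would decay exponentially, and its strictly decreasing function $P$ would vanish at both ends. Thus $U\to1$.

By the bounds on $P/r^2$, translates of $q$ to radii tending to infinity converge to solutions with $q'^2=np^2$. These are $0$, $1$, the kink and its reflection. Beyond the core, $q$ therefore stays near $1$ until it descends through a kink. A first critical point after that kink would have $n<1/4$ and $P<0$, contradicting (6).

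On the plateau, $d=\sqrt{n_+}-q$ satisfies $-d''-d'/r+a(r)d=m^2q/r^2$ with $a\ge2$. Outside the edge, $\omega-f\ge1/2$. Comparison and interior estimates give (4), and hence the asymptotics of $M$ and $T$. Finally, $P(\infty)=0$ gives $\mu M=\int np^2r\,dr=R/4+o(R)+O(\mu^2R^2)$. ∎

Let $\chi$ be a smooth cutoff on the scale $R$, equal to $0$ for $r<R/4$ and to $1$ for $r>R/2$.

**Lemma 2.**

*(a) $L_+^l$ has at most one spectral point below some $c>0$. If $l\ge c'R$, then $L_\pm^0+l^2/(2r^2)\ge c''>0$.*

*(b) If $l=o(R)$, the lowest eigenvalue and normalized eigenfunction of $L_+^l$ satisfy*
$$\lambda_l=\frac{l^2-1+o(l^2+1)}{R^2},\qquad \|e+c_R\chi q'\|=o\Big(\frac{l^2+1}{R^2}\Big),\qquad c_R\sim\frac2{\sqrt R}.$$
*The function $e$ is uniformly exponentially localized at $r=R$.*

*(c) For $l\ge1$, the form $E(v)=\langle L_-^lv,v\rangle$ satisfies $E(v)\ge l^2\|v/r\|^2$ and*
$$\min(1,l^2/R^2)\|v\|^2+l\sup_{r\ge R/4}v^2+R^{-1}\|v1_{r>R}\|^2\le CE(v).$$

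*Proof.* We first show that the core operator
$$L_U=-\partial_r^2-r^{-1}\partial_r+m^2/r^2+1-12U^2+15U^4$$
has a positive lower bound. This is clear for $m=0$, so let $m\ge1$. A compactly supported test function can be made admissible in (3) by adding a bump of height $O(1/R)$ at the edge. Hence $L_U\ge0$. Its essential spectrum starts at $4$, and
$$L_UU'=r^{-3}U(2m^2-y),\qquad y=rU'/U.$$
A zero mode would be positive and orthogonal to $L_UU'$. It therefore suffices to prove $y<2m^2$.

In this step $n=U^2$. We have $y(0)=m$, $y(\infty)=0$ and $ry'=m^2+r^2p(1-3n)-y^2$. Suppose that $y$ has its maximum $y\ge2m^2$ at $r$, and put $a=1/(2y)\le1/4$. At this point
$$r^2p(1-3n)=y^2-m^2\ge(1-a)y^2,\qquad P=-2r^2n^2p,$$
so $n<1/3$ and $r>1$. For $s>r$ we have $n(s)\le\min(1,n(r)(s/r)^{2y})$. Integrating $(P/r)'$ gives
$$\frac Pr=\int_r^\infty\Big(U'^2+np^2-\frac{m^2n}{s^2}\Big)ds\ge\frac{p^2}2-\frac{m^2n^a}{(1-a)r}.$$
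Thus $rp(p+4n^2)\le yn^a/(1-a)$. Eliminating $r$,
$$32^{-a}\le(1-a)^3\le n^{2a}\Xi,\qquad \Xi=\frac{1-3n}{p(p+4n^2)^2}<1.$$
This forces $n>1/6$. But then $(32n^2)^a\Xi\le(32/9)^{1/4}\cdot\frac35\cdot(16/15)^2<1$, a contradiction.

At the edge, $n=(1+e^{2x})^{-1}$ and $n'=-2np$. The limiting operators there are
$$H_-=-\partial_x^2+p(1-3n)\ge0,\qquad H_+=H_--V=S^*S,\qquad S=\partial_x+1-3n.$$
Since $SS^*=-\partial_x^2+1+3n^2$, we obtain
$$\ker H_+=\operatorname{span}(qp),\qquad H_+\ge1\ \text{ on }(qp)^\perp. \tag{7}$$
Take a quadratic partition of unity, varying on a large fixed scale $\rho$, into core, plateau, edge and exterior. The localization error is $O(\rho^{-2})$. On each piece $L_+^0$ has a positive lower bound, apart from one direction at the edge, where it is at least $-o(1)$. This proves (a) for $L_+$.

For (b), use $L_+^lq'=(l^2-1)q'/r^2+2m^2q/r^3$. By (4),
$$\big\|\big(L_+^l-(l^2-1)R^{-2}\big)\chi q'\big\|=o\big((l^2+1)R^{-2}\big)\|\chi q'\|.$$
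The gap in (a) gives both asymptotics. The usual exponentially weighted estimate gives the localization, because $L_+^l\ge c$ away from the edge.

For (c), write $v=q\phi$, so that $E(v)=\int n(\phi'^2+l^2\phi^2/r^2)r\,dr$. This controls $l^2\|v/r\|^2$. The pointwise bound follows from
$$\phi(r)^2\le C\int_{r/2}^r(|\phi\phi'|+\phi^2/s)\,ds$$
and $n(r)\le Cn(s)$ on this interval. The two remaining bounds follow by cutting off at $2R$ and at $R+C$, respectively, since $\omega-f\ge1/2$ beyond these radii. The same argument proves (a) for $L_-$. ∎

In particular, $L_+^0$ is invertible. Since $\langle e,q\rangle\sim\sqrt R$,
$$\langle(L_+^0)^{-1}q,q\rangle\sim-R^3. \tag{8}$$

### C. Dissipative solitons and growth rates

Insert $\psi=(q_1+i\eta q_2)e^{im\theta}$, with $q_2\perp q$, into $N(\psi)=0$. Remove the factor $e^{im\theta}$ and divide the real part by $\eta$. At $\eta=0$ the equations are solved by $q_1=q$ and $L_-^0q_2=-e^{-im\theta}(\Delta+g)(qe^{im\theta})$. The latter is solvable exactly when $\int ng\,r\,dr=T$. The identities $\int(2n^2-n^3)r\,dr=\omega M$ and $\int nf\,r\,dr=T+\omega M$ turn this condition into
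$$\delta=\delta_0:=(1+\nu)\omega+\gamma,\qquad \gamma=(2\tau+\nu-1)T/M. \tag{9}$$

The derivative in $(q_1,q_2,\delta)$ is triangular, with invertible blocks $L_+^0$ and $(q_2,\delta)\mapsto L_-^0q_2-\delta q$. The implicit function theorem gives a soliton $\psi\in H^2$, smooth in $(\eta,\tau,\nu)$, with $q_1=q+O(\eta^2)$ and $\delta=\delta_0+O(\eta^2)$. We call it the *wide soliton*, and always give $\delta$ this value. Its energy is approximately $\pi R^2$.

The linearization of (2) has the form $\mathcal Lw=(i+\eta)\Delta w+a_1w+a_2\bar w$, with $\operatorname{Re}a_1=\eta W$ and $W=\frac{d}{dn}(ng)$ evaluated at $|\psi|^2$. An eigenfunction is a pair satisfying
$$\lambda w_+=(i+\eta)\Delta w_++a_1w_++a_2w_-,\qquad \lambda w_-=(-i+\eta)\Delta w_-+\bar a_1w_-+\bar a_2w_+. \tag{10}$$
Multiply by $\bar w_\pm$, integrate, and subtract the real parts. The coupling terms cancel exactly:
$$\operatorname{Re}\lambda\int(|w_+|^2-|w_-|^2)=\eta\,[D(w_+)-D(w_-)],\qquad D(w)=\int\big(W|w|^2-|\nabla w|^2\big). \tag{11}$$
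The integral on the left is the Krein form, whose role in dissipative perturbations is well known [17].

Sector $l$ consists of the pairs $w_\pm=\frac12(u\pm v)e^{i(l\pm m)\theta}$. A *mode* is a nonzero real $L^2$ solution for $\eta=0$ and $\lambda=-i\Omega$, with $\Omega>0$:
$$L_+^lu+\beta v=\Omega v,\qquad L_-^lv+\beta u=\Omega u,\qquad \beta=2ml/r^2. \tag{12}$$
Embedded eigenvalues are included. When $\langle u,v\rangle>0$, define the growth rate $\Gamma$ as $D(w_+)-D(w_-)$ divided by the Krein form.

At $\eta=0$ we have $W=f-\omega+\tau V+\nu\Psi-\gamma$, where $\Psi=f-\omega+V/2$. Equations (12) then give
$$(\Gamma+\gamma)\langle u,v\rangle=(\tau-\tfrac12)\langle Vu,v\rangle-\tfrac\Omega2(\|u\|^2+\|v\|^2)+\nu\langle\Psi u,v\rangle, \tag{13}$$
$$\langle Vu,v\rangle=\Omega(\|u\|^2-\|v\|^2)-\langle\beta u,u\rangle+\langle\beta v,v\rangle. \tag{14}$$
For $m=\nu=0$ these reduce to
$$(\Gamma+\gamma)\langle u,v\rangle=\Omega\big[(\tau-1)\|u\|^2-\tau\|v\|^2\big]. \tag{15}$$

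## III. Oscillation modes

### A. Capillary modes

Put $l_0=\max(2,2m)$. For $Y=(u,v)$ define
$$\mathcal H(Y)=\langle L_+^lu,u\rangle+E(v)+2\langle\beta u,v\rangle,$$
and write $u=\alpha e+u_\perp$ with $u_\perp\perp e$. A mode satisfies $\mathcal H=2\Omega\langle u,v\rangle$. The frequency in the next lemma is Rayleigh's classical capillary law.

**Lemma 3.** *Let $l_0\le l=o(R)$. Then $\mathcal H$ is positive definite. The lowest mode is algebraically simple, and*
$$\Omega_l^2\sim\frac{l(l^2-1)}{R^3},\qquad \frac{\Omega_l\|u\|^2}{\langle u,v\rangle}\sim\frac lR,\qquad \frac{\Omega_l\|v\|^2}{\langle u,v\rangle}\sim\frac{l-1}{2R}. \tag{16}$$
*All other modes of this sector have $\Omega\ge cl/R$.*

*Proof.* Lemma 2 gives $|\langle\beta e,v\rangle|\le Cl^{1/2}R^{-3/2}E(v)^{1/2}=o(\sqrt{\lambda_l})E(v)^{1/2}$. It also shows that $e$ is close to the ground state of $L_+^0$, so $L_+^0\ge c$ on $e^\perp$. When $m\ge1$, it follows that $\langle L_+^lu_\perp,u_\perp\rangle\ge(l^2+c')\|u_\perp/r\|^2$. Hence
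$$2|\langle\beta u_\perp,v\rangle|\le\frac{2m}{\sqrt{l^2+c'}}\big(\langle L_+^lu_\perp,u_\perp\rangle+E(v)\big).$$
Thus $\mathcal H$ is uniformly equivalent to $\langle L_+^lu,u\rangle+E(v)$.

Set $Y_1=(\lambda_l^{-1/2}e,0)$ and $Y_2=(0,z)$, with $z=l^{-1/2}(r/R)^lq$. Then
$$L_-^lz=\sqrt{l/R}\;\tilde e,\qquad \tilde e=-2R^{-1/2}(r/R)^{l-1}q'.$$
On $r>R/2$, the $L^1(r\,dr)$ norm of $\tilde e-e$ is $o(\sqrt R)$. On $r<R/2$, its $L^2$ norm is $O(R^{-3/2}\sqrt{\log R})$. Also $\|\beta z\|=O(1/R)$. By Lemma 2(c), $Y_1$ and $Y_2$ are asymptotically orthonormal for $\mathcal H$. Up to errors $o(1)\mathcal H(Y)^{1/2}$, their products with $Y$ are
$$\mathcal H(Y,Y_1)=\sqrt{\lambda_l}\,\alpha,\qquad \mathcal H(Y,Y_2)=\sqrt{l/R}\,\langle e,v\rangle.$$

The numbers $1/\Omega$ are eigenvalues of the self-adjoint operator which represents
$$2\langle u,v\rangle=2\alpha\langle e,v\rangle+2\langle u_\perp,v\rangle$$
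in the inner product $\mathcal H$. The first term has rank two, with eigenvalues asymptotic to $\pm(\lambda_ll/R)^{-1/2}$. The second has norm $O(R/l)$, which is of smaller order. The min–max principle gives the assertions about frequencies and simplicity. The eigenvector is $Y_1+Y_2+o(1)$ in the norm of $\mathcal H$. Consequently
$$\|u\|^2\sim\lambda_l^{-1},\qquad \|v\|^2\sim\frac{R^2}{2l(l+1)},\qquad \langle u,v\rangle\sim\Omega_l^{-1}.\qquad∎$$

For $l\ge c'R$, Lemma 2(a) gives $\mathcal H\ge c''(\|u\|^2+\|v\|^2)$, and therefore $\Omega\ge c''$. So, for large $R$, every mode with $l\ge l_0$ has $\langle u,v\rangle>0$. For $m=0$ this holds in all sectors, because $\Omega\langle u,v\rangle=\langle L_-^lv,v\rangle$.

**Lemma 4.** *For fixed $l\ge l_0$, the growth rate of the lowest mode is an affine function of $\tau$, and, locally uniformly in $\tau$,*
$$2R\,\Gamma_l=(l-1)\tau-(2l-1)+o(l). \tag{17}$$
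*If $\nu=0$, this holds for all $l_0\le l=o(R)$.*

*Proof.* Keep the normalization $Y_1+Y_2+o(1)$. Since $L_+^0\ge-2/R^2$, we have $l^2\|u/r\|^2\le C$. The terms containing $\beta$ in (14) are thus $O(1/l)$ and are negligible. For $\nu=0$, formula (17) follows from (5), (13), (14) and (16).

To show that the coefficient of $\nu$ is $o(1/R)$ for fixed $l$, it suffices to prove
$$\langle(f-\omega)u,v\rangle\sim\frac{1-l}{4R}\langle u,v\rangle. \tag{18}$$
Indeed, this gives $\langle\Psi u,v\rangle/\langle u,v\rangle\sim1/(2R)\sim T/M$.

We have $\|(f-\omega)v\|=O(\sqrt R)$ and $\|u_\perp\|=o(1)$. By Lemma 2(b), the left side of (18) is $\alpha c_RI+o(\sqrt R)$, where $I=-\langle\chi q',(f-\omega)v\rangle$. Write $v=q\phi$ and
$$\omega n-2n^2+n^3=G-\mu'n,\qquad G=n\big(p^2-(1-n_+)^2\big),\qquad \mu'\sim\mu.$$
Integration by parts gives
$$I=-\frac12\int G\,(\chi r\phi)'\,dr-\mu'\int\chi qq'\phi\,r\,dr.$$
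Near the edge, $\phi\to l^{-1/2}$ by Lemma 2(c). Equation (12) gives
$$rn\phi'=\int_r^\infty\big[(\Omega_l-\beta)qu-l^2qv/s^2\big]s\,ds.$$
This expression is bounded on $r\ge R/4$ and decays exponentially on $r>R$. Near the edge it converges to $\sqrt l\,n$, because $\Omega_l\alpha\sim\sqrt{l/R}$. For the kink, $\int np^2dx=1/4$. By (4) and dominated convergence,
$$I\to-\tfrac18(l^{1/2}+l^{-1/2})+\tfrac14l^{-1/2}=\frac{1-l}{8\sqrt l}.$$
Since $\langle u,v\rangle\sim\alpha\sqrt{R/l}$, this proves (18). ∎

### B. Modes of a straight edge

Shorter waves see the edge as a straight line. In this subsection $q,n,p$ belong to the kink, norms are those of $L^2(\mathbb R)$, and $\kappa$ is the squared wavenumber along the edge. For $\kappa=0$, the change of variable below is related to the transformation used by Martel [18].

**Lemma 5.** *Let $\kappa\ge0$ and $\Omega>0$. If real functions $u,v\in H^2(\mathbb R)$ satisfy*
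$$(H_++\kappa)u=\Omega v,\qquad (H_-+\kappa)v=\Omega u,$$
*then $\|u\|^2\le2\|v\|^2$.*

*Proof.* Assume that the solution is nonzero. With $v=q\phi$ and $u=qp\xi$, the equations are
$$-(n\phi')'+\kappa n\phi=\Omega np\xi,\qquad -(np^2\xi')'+\kappa np^2\xi=\Omega np\phi. \tag{19}$$
Define $Z=n(\Omega\xi/2-\phi')=q\big(\Omega u/(2p)-v'-pv\big)$. Then $pZ\in H^1$, and $Z=O(e^{-x})$ at $+\infty$. Differentiation gives
$$\kappa\phi-\phi''=2pZ/n,\qquad Z'=n(\Omega\xi'/2-\kappa\phi), \tag{20}$$
$$-(p^2Z')'+\kappa p^2Z=\tfrac12np\,[\Omega^2-4\kappa p(1-3n)]\,\phi. \tag{21}$$

*Step 1: $\Omega^2<\kappa(\kappa+4)$.* Suppose otherwise. The coefficients converge exponentially at $-\infty$, where the characteristic exponents satisfy $s^2=\kappa+2\pm\sqrt{4+\Omega^2}$. The minus sign gives $s^2\le0$. By asymptotic integration, an $L^2$ solution can therefore be normalized so that $\phi\sim e^{sx}$ with $s>\sqrt{\kappa+4}$. Then $-Z\sim\frac12(s^2-\kappa)e^{(s-2)x}$.

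Thus $\phi$, $\phi'$, $-Z$ and $-p^2Z'$ are positive near $-\infty$. The bracket in (21) is nonnegative, so (20) and (21) keep all four positive on $\mathbb R$. This contradicts $Z(+\infty)=0$. Hence $\kappa>0$ and
$$\Omega^2<\kappa(\kappa+4)\le\tfrac43(1+\kappa)^2.$$

*Step 2: the case $\Omega^2>\kappa^2+2\kappa/3$.* The function $e_*=2qp$ has norm one, and $\langle H_-e_*,e_*\rangle=2\int_0^1V(1-n)\,dn=2/3$. Decompose $u=\alpha e_*+u_\perp$ and $v=ae_*+v_\perp$. By (7),
$$\kappa\alpha=\Omega a,\qquad \|u_\perp\|\le\frac\Omega{1+\kappa}\|v_\perp\|.$$
Put $d=\alpha^2-a^2$. The second equation gives $\langle H_-v,e_*\rangle^2=(\Omega^2-\kappa^2)d$ and
$$\langle H_-v,v\rangle=\Omega\langle u,v\rangle-\kappa\|v\|^2\le\kappa d+\frac{\Omega^2-\kappa^2-\kappa}{1+\kappa}\|v_\perp\|^2.$$
The Cauchy–Schwarz inequality for $H_-$ now yields
$$\big(\Omega^2-\kappa^2-\tfrac23\kappa\big)d\le\frac23\,\frac{\Omega^2-\kappa^2-\kappa}{1+\kappa}\|v_\perp\|^2.$$
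So $d\le\frac23\|v_\perp\|^2$, and $\|u\|^2\le a^2+(\frac23+\frac43)\|v_\perp\|^2\le2\|v\|^2$.

*Step 3: the case $\Omega^2\le\kappa^2+2\kappa/3$.* If $\Omega^2\le2\kappa^2$, the bound $\kappa\|u\|\le\Omega\|v\|$ suffices. Otherwise $\kappa<2/3$ and $\Omega^2<4\kappa/3$.

The operator $(H_-+\kappa)^{-1/2}(H_++\kappa)^{-1}(H_-+\kappa)^{-1/2}$ has the eigenvalue $\Omega^{-2}>[\kappa(1+\kappa)]^{-1}$. By (7), it has at most one spectral point above that bound, so this is its largest eigenvalue. Its integral kernel is positive. We may therefore take $u,v>0$.

We claim that $Z\ge0$. On the half-line $\{n\le1/3\}$ we have $\kappa p^2\ge\Omega^2/4$. Integrate the second equation of (19) from $x$ to $\infty$, and use
$$2\int_x^\infty np\phi=n\phi+\int_x^\infty(\Omega n\xi/2-Z).$$
Together with (20), this gives
$$-p^2Z'=n\phi\Big(\kappa p^2-\frac{\Omega^2}4\Big)+\frac\Omega2\int_x^\infty n\xi\Big(\kappa p^2-\frac{\Omega^2}4\Big)+\frac{\Omega^2}4\int_x^\infty Z\ \ge\ \frac{\Omega^2}4\int_x^\infty Z.$$
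Let $K<\infty$ be the supremum of $e^x\max(-Z,0)$ on this half-line. Then $-Z'\ge-\kappa Ke^{-x}$. Integration gives $K\le\kappa K$, so $K=0$. On the other half-line the right side of (21) is nonnegative, and testing with $\max(-Z,0)$ proves the claim there too.

By (20), $y=\phi'/\phi$ satisfies $y'\le\kappa-y^2$ on all of $\mathbb R$. This forces $y^2\le\kappa$, since otherwise $y$ would blow up in one direction. Hence $\langle H_-v,v\rangle=\int n\phi'^2\le\kappa\|v\|^2$, and
$$\kappa\|u\|^2\le\langle(H_++\kappa)u,u\rangle=\langle(H_-+\kappa)v,v\rangle\le2\kappa\|v\|^2.\qquad∎$$

### C. Radiation

The next lemma shows that, for weak dissipation, any instability away from $\lambda=0$ comes from a mode. The continuous spectrum creates none by itself.

**Lemma 6.** *Fix $\omega$ close to $1$. Let $\eta\to0$ and $\tau\to\tau_0$, with $\delta_0>0$, and let $\lambda$ be eigenvalues of $\mathcal L$ with $\operatorname{Re}\lambda\ge0$, $\operatorname{Im}\lambda\le0$ and $|\lambda|\ge c$. Then $\lambda$ is bounded. Suppose also that either $m=0$, or $\operatorname{Re}\lambda=0$ and the eigenfunctions lie in a fixed sector $l\ge l_0$. Then a subsequence converges to $-i\Omega$, where $\Omega$ is the frequency of a mode with $\Gamma\ge0$. In the second case this mode lies in sector $l$.*

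*Proof.* Normalize $(w_+,w_-)$ in $L^2(\mathbb R^2)$ and test (10) with it. The real parts give $\operatorname{Re}\lambda\le C$. The imaginary parts give
$$|\operatorname{Im}\lambda|\,\|w_-\|^2+\|\nabla w_-\|^2\le C,\qquad \|\nabla w_+\|^2=|\operatorname{Im}\lambda|\,\|w_+\|^2+O(1).$$
If $|\lambda|\to\infty$, the left side of (11) is eventually nonnegative and the right side negative. So along a subsequence $\lambda\to\lambda_0$, and $w=w^0+w^1$ with $w^1\rightharpoonup0$ in $H^2$.

The limit $w^0$ solves (10) at $\eta=0$. The remainder satisfies $\lambda_0w^1_\pm=\pm i(\Delta-\omega)w^1_\pm+o(1)$ in $L^2$. Hence $w^1_-\to0$ in $H^2$.

If $\operatorname{Re}\lambda_0>0$, then also $w^1_+\to0$, and the conservative soliton would be linearly unstable. For $m=0$ this is excluded by the Vakhitov–Kolokolov criterion [19]. Indeed, $L_-\ge0$, the operator $L_+$ has exactly one negative eigenvalue, and (8) is negative. So $L_+\ge0$ on $q^\perp$, and all eigenvalues are imaginary.

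Thus $\lambda_0=-i\Omega$. The Krein form of $w^0$ is positive unless $w^0=0$, so the Krein form of $w$ has a positive limit. Since $W\to-\delta$ at infinity, (11) gives
$$0\le D(w_+^0)-D(w_-^0)-\delta_0\lim\|w_+^1\|^2.$$
Therefore $w^0\ne0$. Decomposing it into sectors, and into real and imaginary parts, we find a mode with $\Gamma\ge0$. ∎

## IV. Results

### A. Stationary and circular vortex solitons

#### 1. Description

**Theorem 1.** *Fix $m\ge0$, $\nu>-1$ and $\tau$. For every $\omega<1$ sufficiently close to $1$ there is $\eta_0>0$ such that the following holds for $0<\eta<\eta_0$.*

*(i) If $\tau<1$ or $\tau>2$, the wide soliton is linearly unstable.*

*(ii) If $m=0$, $\nu=0$ and $1<\tau<2$, it is asymptotically stable. Every solution starting sufficiently close to $\psi$ in $H^1(\mathbb R^2)$ stays close to its orbit and approaches $e^{i(\omega t+\varphi_0)}\psi(\cdot-x_0)$ exponentially, for some $\varphi_0$ and $x_0$. This stable soliton persists under small changes of all seven coefficients of (1).*

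No symmetry is imposed on the perturbations. In unscaled coefficients, $\nu=0$ means $b_1/c_1+4b_3/c_3-3b_5/c_5=0$.

#### 2. Ranges of parameters

Table I restates the theorem in terms of $\Lambda$.

| Range | Wide soliton | Valid for |
|---|---|---|
| $\Lambda<1/6$ | radius unstable | all $m$, all $\nu>-1$ |
| $1/6<\Lambda<1/2$ | asymptotically stable | $m=0$, $\nu=0$ |
| $\Lambda>1/2$ | shape unstable | all $m$, all $\nu>-1$ |

*Table I. Parameter ranges of wide solitons.*

*Proof of Theorem 1.* **Eigenvalues near zero.** In the radial sector write $w=(u+iv)e^{im\theta}$. Then
$$\mathcal L=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix}+\eta\begin{pmatrix}\mathcal D+B&0\\0&\mathcal D-B\end{pmatrix}+O(\eta^2),$$
where $B$ is a real function and $\mathcal D=-\tau L_+-(1-\tau)L_-+\nu\Psi-\gamma$. For $m=0$ this holds in every sector.

Consider a Jordan block at $\eta=0$ spanned by $(u_0,0)$ and $(0,v_0)$. Its dual basis is $(v_0,0)$ and $(0,u_0)$, divided by $\langle u_0,v_0\rangle$. Symmetry keeps one eigenvalue at zero. The other equals the trace of the perturbed block,
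$$2\eta\,\frac{\langle\mathcal Du_0,v_0\rangle}{\langle u_0,v_0\rangle}+O(\eta^2).$$

For the phase block, $u_0=(L_+^0)^{-1}q$ and $v_0=q$. The identity $2\Psi q=L_+^0(rq'-q)$ gives $\langle\Psi u_0,q\rangle=-M$. By (5), (8) and (9), the second eigenvalue is
$$2\eta\Big(-\frac{(\tau+\nu)M}{\langle u_0,q\rangle}-\gamma\Big)+O(\eta^2)=\frac\eta R\big(1-\tau+o(1)\big)+O(\eta^2). \tag{22}$$
For $m=\nu=0$, the two translation blocks have $l=1$, $u_0=q'$ and $v_0=rq$. Since $L_-^1(rq)=-2q'$, their second eigenvalue is $-2\eta T/M+O(\eta^2)<0$.

**Instability.** If $\tau<1$, the eigenvalue (22) is positive. If $\tau>2$, choose $l\ge l_0$ with $(l-1)\tau>2l-1$. By (11) and (17), the continuation of the simple eigenvalue $-i\Omega_l$ has positive real part. This proves (i).

**Damping of all modes.** Let $m=\nu=0$ and $1<\tau<2$. Suppose that there are modes with $\Gamma\ge0$ along a sequence $R\to\infty$. By reflection, take $l\ge0$, and normalize $\|u\|^2+\|v\|^2=1$. By (15),
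$$\|u\|^2-2\|v\|^2\ge c>0. \tag{23}$$
Then (14) bounds $\Omega$. Consequently $\|u'\|$, $\|v'\|$, $l\|u/r\|$ and $l\|v/r\|$ are bounded. We pass to subsequences.

First suppose that $\Omega$ has a positive limit. Take $\chi_1^2+\chi_2^2+\chi_3^2=1$, with supports in $r\le R-\rho$, $|r-R|\le2\rho$ and $r\ge R+\rho$, respectively. Each pair $\chi_j(u,v)$ solves (12) up to $O(1/\rho)$. Therefore
$$\langle\chi_ju,\chi_jv\rangle\ge-C/\rho,\qquad \Omega(\|\chi_ju\|^2-\|\chi_jv\|^2)=\langle V\chi_ju,\chi_jv\rangle+O(1/\rho).$$
On the first and third pieces, $V$ is within $O(e^{-c\rho})+o(1)$ of $-4$ and $0$, respectively. These pieces contribute at most $C/\rho+o(1)$ to (23).

The middle piece tends to zero if $l/R\to\infty$. Otherwise $\sqrt r\,(u,v)(R+x)$ converges locally to an $L^2$ solution of the system in Lemma 5, with $\kappa=\lim l^2/R^2$. Letting $\rho\to\infty$, that lemma contradicts (23).

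Now suppose that $\Omega\to0$. Lemma 2 gives $l=o(R)$ and $\|u_\perp\|\le C\Omega\|v\|$. By (23), $|\alpha|\ge\|v\|$. There are four cases.

1. *$\Omega\ge c(l+1)/R$.* Let $h$ be a cutoff around $R$ of width $c/(2\Omega)$, equal to $1$ on its middle half. Then $\|qh\|\le C\sqrt{R/\Omega}$ and $\|L_-^l(qh)\|\le C\Omega^2\sqrt{R/\Omega}$. The identity $\Omega\langle u,qh\rangle=\langle v,L_-^l(qh)\rangle$ gives $|\alpha|\le C\sqrt\Omega\,\|v\|$, a contradiction.
2. *$l=0$ and $\Omega=o(1/R)$.* Here $\langle u,q\rangle=0$, so $|\alpha|\le C\Omega\sqrt R\,\|v\|$, again a contradiction.
3. *$l=1$ and $\Omega=o(1/R)$.* Since $L_+^1q'=0$, we have $\langle v,e\rangle=0$. Thus $E(v)=\Omega\langle u_\perp,v\rangle\le C\Omega^2\|v\|^2$, contradicting Lemma 2(c).
4. *$l\ge2$ and $\Omega=o(l/R)$.* By Lemma 3 this is the lowest mode, and (17) gives $\Gamma<0$.

Hence every mode has $\Gamma<0$ when $R$ is large.

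**Nonlinear stability.** The essential spectrum lies in $\operatorname{Re}\lambda\le-\eta\delta$. Lemma 6 and complex conjugation exclude eigenvalues with $\operatorname{Re}\lambda\ge0$ outside a small disc around zero. Inside the disc, the three Jordan blocks give three negative eigenvalues and a semisimple zero eigenvalue, with kernel spanned by $i\psi$, $\partial_x\psi$ and $\partial_y\psi$.

We apply the generalized principle of linearized stability for parabolic equations [20]. It concerns a smooth manifold of equilibria whose tangent space is the kernel of the linearization. If zero is semisimple and the remaining spectrum lies in the open left half-plane, nearby solutions stay close and converge exponentially to a point of the manifold. Here the manifold consists of the phase shifts and translates of $\psi$.

Finally, zero is algebraically simple in the radial sector. The implicit function theorem, with the frequency as an unknown, therefore continues $\psi$ to all nearby coefficients. The three symmetry eigenvalues stay at zero, and the spectral gap persists. ∎

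### B. Rotating noncircular solitons

#### 1. Description

**Theorem 2.** *Fix $m\ge0$, $k\ge\max(2,2m)$ and $\nu>-1$. For every $\omega<1$ sufficiently close to $1$, and then every sufficiently small $\eta>0$, there is a smooth branch of solutions of (1),*
$$A(r,\theta,t)=e^{i\omega(s)t}\,\Phi_s\big(r,\theta-\varpi(s)t\big),\qquad \Phi_s\in H^2(\mathbb R^2),\quad |s|<s_0,$$
*with $\tau=\tau(s)$, starting from the wide soliton at $s=0$. For $s\ne0$, the intensity $|\Phi_s|^2$ is invariant under the rotations by multiples of $2\pi/k$ and under no others. The phase winds $m$ times around the circle $r=R$. As $\eta\to0$ and then $\omega\to1$,*
$$\tau(0)\to2+\frac1{k-1},\qquad \varpi(0)\sim\sqrt{\frac{k^2-1}{kR^3}}.$$

The case $m=0$, $k=2$ is an elongated soliton rotating about its center. The case $m=1$ gives vortex propellers with any number $k\ge2$ of blades. These solutions keep their shape and energy for all time, whereas the propellers of [3] eventually spread.

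#### 2. Ranges of parameters and bifurcations

The limiting bifurcation values, listed in Table II, do not depend on $m$ or $\nu$. They accumulate at the upper end of the stability range.

| Symmetry $k$ | 2 | 3 | 4 | general |
|---|---|---|---|---|
| $\Lambda$ | $5/6$ | $2/3$ | $11/18$ | $\frac12+\frac1{3(k-1)}$ |

*Table II. Bifurcations to rotating solitons.*

*Proof of Theorem 2.* **Crossing.** The simple eigenvalue $-i\Omega_k$ in sector $k$ continues to a smooth function $\lambda(\tau,\eta)$. By (11), $\operatorname{Re}\lambda/\eta$ is smooth and equals $\Gamma_k(\tau)$ at $\eta=0$. By (17), it has a simple zero $\tau_*$ near $(2k-1)/(k-1)$. Write $\lambda(\tau_*,\eta)=-ik\varpi_*$.

**Absence of resonances.** We claim that $-ijk\varpi_*$ is not an eigenvalue in sector $l=jk$ for any $j\ge2$. If this fails for arbitrarily small $\eta$, Lemma 6 first bounds $j$. It then gives a mode in sector $jk$ with $\Omega=j\Omega_k$ and $\Gamma\ge0$.

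Suppose that such modes exist along a sequence $R\to\infty$, and normalize $\|u\|^2+\|v\|^2=1$. By (9) and (13),
$$(\Gamma+\delta_0-\omega)\langle u,v\rangle+\frac\Omega2=O\Big(\int n(u^2+v^2)r\,dr\Big). \tag{24}$$
Thus $\Omega$ and $\mathcal H$ are bounded. If $l/R\to\infty$, the centrifugal term in $\mathcal H$ makes the right side of (24) tend to zero, and $2\Omega\langle u,v\rangle=\mathcal H\ge\omega-o(1)$. Since $2\langle u,v\rangle\le1$, we get $\Omega\ge\omega-o(1)$, and (24) gives $\Gamma\le-\delta_0+o(1)<0$.

Hence $l=O(R)$ and $\Omega=j\Omega_k=O(R^{-1/2})$. Lemma 2(a) now forces $l=o(R)$. But then (16) gives
$$\Omega\ge\Omega_{jk}\ge(1-o(1))\,j^{3/2}\,\Omega_k,$$
a contradiction. This proves the claim.

**Bifurcation.** We use the argument of Crandall and Rabinowitz [21] with two parameters. Restrict to functions satisfying $\Phi(r,\theta+2\pi/k)=e^{2\pi im/k}\Phi(r,\theta)$, and let
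$$X=\{\Phi\in H^2:\partial_\theta\Phi\in L^2\},\qquad J=\partial_\theta-im.$$
A solution of
$$N(\Phi)+\varpi J\Phi-i\sigma\Phi=0 \tag{25}$$
gives a rotating soliton with frequency $\omega+\sigma+m\varpi$. The wide soliton $\psi_\tau$ solves (25) with $\sigma=0$ and any $\varpi$.

On the angular harmonic $m+l$, the constant-coefficient part of $\mathcal L+\varpi_*J$ has the symbol
$$-\eta(|\zeta|^2+\delta)+i(\varpi_*l-|\zeta|^2-\omega).$$
For fixed $\eta$ and $\omega$, its modulus is at least $c(1+|\zeta|^2+|l|)$. This part is therefore an isomorphism from $X$ onto $L^2$. The remaining terms are compact, so $\mathcal L+\varpi_*J$ is Fredholm of index zero.

The operator $J$ acts on sector $l$ as $il$. By the claim, the kernel consists of $i\psi$ and one complex line, spanned by the critical eigenfunction $w_0$ in sector $k$. By (22), $i\psi$ is not in the range.

Put $\Phi=\psi_\tau+s(w_0+w)$ and $\sigma=s\sigma_1$, with $w$ in a fixed complement of the kernel, and divide (25) by $s$. The resulting map is smooth at $s=0$. Its derivative in $(w,\sigma_1,\tau,\varpi)$ is
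$$(\mathcal L+\varpi_*J)\dot w-i\dot\sigma_1\psi+\dot\tau\,(\partial_\tau\mathcal L)w_0+\dot\varpi\,Jw_0.$$
The second term spans the radial cokernel. The last two project onto the complex cokernel as $\dot\tau\,\partial_\tau\lambda+ik\dot\varpi$. This projection is onto, because $\partial_\tau\operatorname{Re}\lambda\ne0$. The derivative is thus an isomorphism, and the implicit function theorem gives the branch.

Along it,
$$|\Phi_s|^2=|\psi_{\tau(s)}|^2+2s\big(q(r)u(r)\cos k\theta+O(\eta)\big)+O(s^2).$$
The $k$th harmonic is nonzero, which gives the exact symmetry. The winding number is unchanged for small $s$, and (16) gives the angular velocity. ∎

## V. Conclusion

For wide, weakly dissipative solitons of the planar CCQGLE, we have obtained proved parameter ranges in place of numerical ones. The interval $1/6\le\Lambda\le1/2$ is necessary for stability at every vorticity, and neither endpoint can be improved. Below it the radius is unstable. Above it the capillary waves of the edge are amplified, and each of the thresholds in Table II produces a branch of rigidly rotating noncircular solitons.

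The results are asymptotic, and they do not cover the particular coefficients simulated in [3]. Stability is proved for $m=0$ on, and near, the line $\nu=0$. The rotating solitons are constructed close to their bifurcation points, where higher capillary modes of the circular soliton are already amplified. Whether they become stable farther along their branches remains open.
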